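\documentclass[oneside,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\W}{\mathcal{W}}
\newcommand{\RW}{\mathcal{RW}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CC}{CC^{\mathrm{cyc}}}
\newcommand{\dd}{\mathbf{d}}

\title[Strong Calabi--Yau structures on Rabinowitz Fukaya categories]{Strong Calabi--Yau structures on Rabinowitz Fukaya categories of arbitrary Liouville domains}
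\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Rabinowitz Fukaya category of any Liouville domain of dimension $2n$ has a strong $(n-1)$-Calabi--Yau structure, provided its morphism complexes are dualized as Tate spaces. No finiteness, generation or non-degeneracy hypothesis is needed. In characteristic zero we deduce a pre-Calabi--Yau structure on the wrapped Fukaya category whose associated cyclic category is the Rabinowitz Fukaya category.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Rabinowitz Floer homology was introduced by Cieliebak and Frauenfelder \cite{CF}. For the boundary of a Liouville domain $M$ of dimension $2n$, it is the homology of the cone of a map between the two versions of the symplectic chain complex \cite{CFO,Ven}. Ganatra, Gao and Venkatesh \cite{GGV} built its open string counterpart, the Rabinowitz Fukaya category $\RW(M)$. Bae, Jeong and Kim \cite{BJK} gave a model with linear Hamiltonians, and this is the model used here. It contains the wrapped Fukaya category $\W(M)$, and its morphism complexes sit in exact sequences
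\begin{equation}\label{eq:ses}
0\to CW^*(L,L')\to RFC^*(L,L')\to C^*(L,L')\to 0,
\end{equation}
where $C^*$ computes wrapped Floer homology, up to a shift.

Since $\RW(M)$ plays the role of the boundary of $\W(M)$, one expects it to satisfy Poincar\'e duality in dimension $n-1$. On homology, and for a single Lagrangian, such a duality is due to Cieliebak, Hingston and Oancea \cite{CHO}. Cieliebak and Oancea \cite{CO} showed that Tate vector spaces are the right setting for it. There are two categorical results.
\begin{itemize}
\item Assume $2c_1(M)=0$ and that $\W(M)$ has countably many generators. Then \cite[Theorem 1.2]{BJK} states that $D^\pi\RW(M)$ is $(n-1)$-Calabi--Yau if and only if wrapped Floer cohomology between generators is finite-dimensional in each degree. Here a triangulated category is called \emph{$d$-Calabi--Yau} if it is Hom-finite and has bifunctorial non-degenerate pairings $\Hom(Y,X[d])\times\Hom(X,Y)\to\K$.
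\item Assume $c_1(M)=0$ and that $M$ is non-degenerate, that is, it satisfies Abouzaid's generation criterion. Then Gao \cite[Theorem 1.2]{Gao1} constructs a Hochschild trace, over a field, that induces non-degenerate pairings between Lagrangians. This is a \emph{weak} Calabi--Yau structure. The proof is algebraic and goes through Efimov's formal punctured neighborhood of infinity \cite{Efi}. Gao conjectures that the structure lifts to a \emph{strong} one, defined on cyclic homology \cite[Conjecture 1.5]{Gao1}, and leaves open a Floer-theoretic construction and a pre-Calabi--Yau structure on $\W(M)$.
\end{itemize}
Related algebraic dualities for punctured neighborhoods are established in \cite{GG,Gao2}. These results suggest the question:
\begin{center}
\emph{Does every Rabinowitz Fukaya category have a strong Calabi--Yau structure?}
\end{center}
We show that it does. Let $\K$ be a field or $\Z$. Let $M$ be a Liouville domain of dimension $2n$ with a background class in $H^2(M;\Z/2)$. Fix any countable collection of exact, relatively Pin Lagrangians with cylindrical ends; these are the objects of $\W=\W(M)$ and $\RW=\RW(M)$. We assume that the gradings are of one of the following kinds.
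\begin{enumerate}[label=(G\arabic*)]
\item $M$ is arbitrary, the Lagrangians are oriented, and the categories are $\Z/2$-graded.
\item $c_1(M)=0$, and the Lagrangians are $\Z$-graded with respect to a complex volume form.
\item $2c_1(M)=0$, the Lagrangians are $\Z$-graded, and $\K$ has characteristic $2$.
\end{enumerate}
The complexes $RFC^*$ are Tate modules, like $\K((z))$; see Subsection \ref{ss:tate}. We write $V^*$ for the continuous dual and $V^\vee$ for the graded algebraic dual. Homotopy equivalences of Tate complexes, their inverses and the homotopies are all required to be continuous.

\begin{dfn}
Let $\mathcal A$ be an $A_\infty$-category whose morphism complexes are Tate modules and whose operations are continuous. A \emph{strong Tate Calabi--Yau structure of dimension $d$} is a continuous cocycle $\tr:\CC(\mathcal A)\to\K[-d]$ on the cyclic bicomplex with the following property. For all twisted complexes $X,Y\in\Tw\mathcal A$, the pairing $\beta(x,y)=\tr\mu^2(x,y)$ induces a homotopy equivalence
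\[
\overline\beta:\hom(X,Y)\to\hom(Y,X)^*[-d].
\]
\end{dfn}
For complexes of finite rank this is the usual strong proper, or right, Calabi--Yau structure \cite{BD,Gan}.

\begin{thm}\label{thm:main}
Under any of \textup{(G1)--(G3)}, the category $\RW(M)$ has a strong Tate Calabi--Yau structure $\tr$ of dimension $n-1$. The cocycle $\tr$ vanishes on $\CC(\W)$, and for $X,Y\in\Tw\W$ it induces a homotopy equivalence
\[
\hom_{\RW}(X,Y)/\hom_{\W}(X,Y)\simeq\hom_{\W}(Y,X)^\vee[1-n].
\]
\end{thm}

The second sentence is the Tate version of a relative right Calabi--Yau structure \cite{BD} on $\W\to\RW$. On cohomology we obtain the following.

\begin{cor}\label{cor:main}
Let $\K$ be a field.
\begin{enumerate}
\item The morphism spaces of $D^\pi\RW(M)$ have natural linear topologies. Their Hausdorff quotients $\overline{\Hom}$ are Tate vector spaces, and there are bifunctorial isomorphisms
\[
\overline{\Hom}(X,Y)\cong\overline{\Hom}(Y,X[n-1])^*.
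\]
If $X$ and $Y$ come from $D^\pi\W(M)$, then $\Hom(X,Y)$ is already Hausdorff.
\item The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $D^\pi\RW(M)$ is $(n-1)$-Calabi--Yau;
\item all $RFH^k(L,L')$ are finite-dimensional;
\item all $HW^k(L,L')$ are finite-dimensional;
\item $D^\pi\RW(M)$ is Hom-finite, and $\tr$ extends to a strong right Calabi--Yau structure on $\operatorname{Perf}\RW(M)$.
\end{enumerate}
\end{enumerate}
\end{cor}

In characteristic zero the symmetry can be made strict.

\begin{thm}\label{thm:cyclic}
Let $\K$ be a field of characteristic zero. The spaces
\[
\mathcal V(L,L')=HW^*(L,L')\oplus HW^*(L',L)^\vee[1-n]
\]
carry a continuous $A_\infty$-structure which is cyclic for the tautological pairing and has $HW^*$ as a subcategory. There is a continuous $A_\infty$-quasi-isomorphism $\mathcal V\to\RW(M)$ that restricts to a quasi-isomorphism $HW^*\to\W(M)$. Thus a minimal model of $\W(M)$ has an $n$-dimensional pre-Calabi--Yau structure in the sense of \cite{KTV} whose associated cyclic category is $\RW(M)$.
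\end{thm}

Two examples show that these statements cannot be weakened in the obvious ways. For $M=D^*T^2$, the category $D^\pi\RW(M)$ has no bifunctorial non-degenerate pairing of degree $n-1$, even if infinite-dimensional morphism spaces are allowed. So the passage to Hausdorff quotients is necessary. For $M=D^*\R P^2$ and $\operatorname{char}\K\ne2$, condition (c) holds and condition (a) fails. So (G2) cannot be relaxed to $2c_1(M)=0$, and an orientation hypothesis has to be added to \cite[Theorem 1.2]{BJK} as well.

Theorem \ref{thm:main} provides, for all $M$, the strong structure whose existence is predicted in \cite{Gao1}. We do not compare the linear model of $\RW(M)$ with the quadratic model of \cite{GGV}. In particular, we do not claim that $\tr$ lifts the specific Hochschild class constructed by Gao.

Let us outline the proof. The Rabinowitz complex is a completed telescope, with an odd variable $q$ that is recorded geometrically by the sprinkles of Abouzaid and Seidel \cite{AS}. We count discs with inputs only, and with sprinkles on the radii that lead to the inputs. The discs vary over the cells used for the cyclic open--closed map by Ganatra \cite{Gan} and by Ganatra and Sheridan \cite{GS}. (For open--closed maps in the telescope model, see \cite{RS}.) The resulting count $\varphi$ is not a cocycle, because a sprinkle can reach the center of the disc. However, the error factors through the operator $\partial=\partial/\partial q$, whose square is zero. Hence $\tr=\varphi\circ\partial$ is a cocycle. For non-degeneracy we follow \cite{BJK} and compare \eqref{eq:ses} with its dual. With continuous duals, this comparison needs no finiteness.

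Section \ref{s:rw} recalls $\RW(M)$, and Section \ref{s:trace} constructs the trace. Section \ref{s:cy} proves the three results above. The examples are in Section \ref{s:ex}. The analytic input, namely transversality, compactness and gluing for families of punctured discs, is that of \cite{AS,Sei}.

\section{Rabinowitz wrapped Fukaya category}\label{s:rw}

This section recalls the construction of \cite[Section 2]{BJK}. We write inputs from left to right and express all signs by the Koszul rule. The construction counts with integers and uses only the parity of degrees, so it applies in each of the cases (G1)--(G3).

\subsection{Floer complexes}
Let $r$ be the radial coordinate on the end of the completion $\widehat M$. For each pair $(L,L')$ and each $w\in\Z$, fix a regular Floer datum $(H_w,J_w)$. We require that $H_w=\tau_w(r-1)$ and that $J_w$ is of contact type on $\{r\ge2\}$, and that all chords lie in $\{r<2\}$. The slopes $\tau_w=\tau_w^{L,L'}$ increase with $w$ and satisfy
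\begin{equation}\label{eq:slopes}
\tau_0<0<\tau_1,\qquad \lim_{w\to\pm\infty}\tau_w=\pm\infty,\qquad \tau_v^{L,L'}+\tau_w^{L',L''}\le\tau_{v+w}^{L,L''}.
\end{equation}
The Floer complex $CF_w=CF^*(L,L';H_w)$ is free of finite rank. With $\deg q=-1$, put
\[
RFC^*(L,L')=\prod_{w\le0}(CF_w\oplus qCF_w)\ \oplus\ \bigoplus_{w\ge1}(CF_w\oplus qCF_w).
\]
The second summand is $CW^*(L,L')$, and the quotient by it is $C^*(L,L')$.

The orientation line $o_x$ of a chord $x$ is defined by a capping path of Lagrangian subspaces from $TL$ to $TL'$ that is compatible with the gradings \cite[Section 11]{Sei}. If $L$ and $L'$ are oriented, put $\nu(x)=1$ when this path carries one orientation to the other, and $\nu(x)=-1$ otherwise. In case (G1) we have $\nu=1$ by definition. In case (G2) the gradings induce orientations for which $\nu=1$. In case (G3) signs play no role.

\subsection{Popsicles and the $A_\infty$-structure}\label{ss:pop}
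A \emph{word} is a tensor product of composable elements of $RFC^*[1]$. Consider
\[
\xi=q^{e_1}x_1\otimes\dots\otimes q^{e_k}x_k,\qquad x_a\in CF_{w_a}(L_{a-1},L_a),\quad e_a\in\{0,1\}.
\]
Put $F=\{a:e_a=1\}$, and call $\wt\xi=\sum_a w_a+|F|$ the \emph{total weight} of $\xi$. Let $\partial$ be the odd derivation of words given by $\partial(x+qx')=x'$. It lowers the total weight by one, and $\partial^2=0$.

A \emph{flavor} is a map $p$ from a finite set $F$ to $\{1,\dots,k\}$. A \emph{popsicle} of flavor $p$ is an upper half-plane with inputs $\theta_1<\dots<\theta_k$, output at $\infty$, and \emph{sprinkles} $\theta_{p(f)}+iy_f$ with $y_f>0$ for $f\in F$. Popsicles are taken modulo real translations and dilations. The vertical line over $\theta_a$ is its \emph{stick}. We fix consistent regular Floer data on all weighted popsicles, invariant under the group $\mathrm{Sym}^p$ of permutations of $F$ that preserve $p$ \cite[Theorems 2.8 and 2.11]{BJK}.

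For a word $\xi$ as above, counting rigid popsicle maps with one sprinkle on the $a$-th stick for each $a\in F$ gives
\[
m_k(\xi)\in CF_{\wt\xi}(L_0,L_k).
\]
Here $m_1(x)$ is the Floer differential, and $m_1(qx)=\kappa x$ is the continuation map $CF_w\to CF_{w+1}$. The space of popsicles is oriented by dividing
\begin{equation}\label{eq:or}
\mathfrak o=\bigwedge_{a=1}^k\bigl(\partial_{\theta_a}\wedge(\partial_{y_a})^{e_a}\bigr)
\end{equation}
by translations and dilations. The vector $\partial_{\theta_a}$ accounts for the shift of the $a$-th letter, and $\partial_{y_a}$ accounts for its variable $q$. So the Koszul sign for permuting letters is the sign for permuting the corresponding factors of $\mathfrak o\otimes\bigotimes_a o_{x_a}$. The operations of $\RW$ are
\begin{equation}\label{eq:mu}
\widetilde m_k(\xi)=m_k(\xi)-q\,m_k(\partial\xi),\qquad \mu^1=\widetilde m_1-\partial,\qquad \mu^k=\widetilde m_k\quad(k\ge2).
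\end{equation}
The maps $\widetilde m_k$ preserve the total weight and anticommute with $\partial$. The $\mu^k$ satisfy the $A_\infty$-equations and restrict to the operations of $\W$ \cite[Theorem 2.15]{BJK}.

We will reuse the boundary analysis behind these equations. In codimension one, an interval of consecutive inputs bubbles off, together with some of the sprinkles on their sticks. The other sprinkles on those sticks stay behind, on the stick of the node. If none stays, we get the first term of $\widetilde m$. If exactly one stays, we get the second term. If two or more stay, a transposition of two of them acts on the rigid solutions and reverses their signs, so the contribution is zero \cite[Lemma 3.7]{AS}.

\subsection{Tate modules}\label{ss:tate}
A \emph{Tate module} is a graded module $V=U\oplus E^\vee$, where $U$ and $E$ are free graded modules. The submodules $U_0\oplus E^\vee$ with $U_0\subset U$ finitely generated are called \emph{bounded}. The annihilators $E_0^\perp\subset E^\vee$ of finitely generated submodules $E_0\subset E$ form a basis of neighborhoods of $0$. The continuous dual $V^*=U^\vee\oplus E$ is again a Tate module, and $V^{**}=V$. Over a field, each graded piece of $V$ is a Tate vector space in the sense of \cite{CO}.

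A multilinear map is \emph{continuous} if two conditions hold on every product of bounded submodules. First, its values lie in a bounded submodule. Second, its value lies in any prescribed neighborhood of $0$ as soon as one argument is close enough to $0$. Such maps are closed under composition. Continuous multilinear maps $V_1\times\dots\times V_k\to V^*$ correspond to continuous functionals on $V_1\times\dots\times V_k\times V$.

Tate complexes form an additive category with continuous chain maps. Its homotopy category is triangulated, and exact sequences that split as Tate modules give exact triangles.

The complex $RFC^*$ is a Tate module with $U=CW^*$ and $E^\vee=C^*$. If the weights of $k$ letters are bounded above, only finitely many tuples of weights have a given sum. Hence the $\mu^k$ are well defined and continuous. The same holds for any functional on words that is supported in a single total weight.

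\subsection{The cyclic bicomplex}
Let $T$ be spanned by the words with $L_0=L_k$ and $k\geq1$. Let $t$ move the last letter to the front, with its Koszul sign, and put $N=1+t+\dots+t^{k-1}$ on words of length $k$. The bar differential $b'$ applies $\mu$ to every interval of letters. The Hochschild differential $b$ applies $\mu$ to every cyclic interval, keeping the block that contains the first letter in front. We have $b(1-t)=(1-t)b'$ and $b'N=Nb$.

The cyclic bicomplex \cite[Section 2.1]{Lod} is $\CC(\RW)=\bigoplus_{j\ge0}Tu_j$, where $\deg(\xi u_j)=\deg\xi+1-j$. With $u_{-1}=0$, its differential is
\begin{equation}\label{eq:cyc}
\dd(\xi u_{2l})=(b\xi)u_{2l}+(N\xi)u_{2l-1},\qquad
\dd(\xi u_{2l+1})=-(b'\xi)u_{2l+1}+((1-t)\xi)u_{2l}.
\end{equation}
The column $Tu_0$ is the Hochschild complex. Put $\partial(\xi u_j)=(-1)^j(\partial\xi)u_j$, and define $\dd_m$ by \eqref{eq:cyc} with $\widetilde m$ in place of $\mu$. Then
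\begin{equation}\label{eq:anti}
\dd=\dd_m-\partial,\qquad \dd_m\partial+\partial\dd_m=0,\qquad\partial^2=0.
\end{equation}

\section{The cyclic trace}\label{s:trace}

\subsection{Moduli spaces of discs with sprinkles}
Let $k\ge1$ and let $p$ be a flavor. Denote by $\mathcal P_{k,p}$ the space of the following configurations in the closed unit disc:
\begin{itemize}
\item distinct boundary punctures $z_a=e^{i\theta_a}$, $1\le a\le k$, in counterclockwise order;
\item sprinkles $e^{-y_f}z_{p(f)}$, with $y_f\in(0,\infty]$ for $f\in F$.
\end{itemize}
All punctures are inputs. The value $y_f=\infty$ means that the sprinkle is at the center, which is not a puncture.

In the coordinate $\zeta$ given by $z=e^{i\zeta}$, the punctures are at $\theta_a$ and the sprinkles are at $\theta_{p(f)}+iy_f$. Near the boundary circle this is exactly the picture of Subsection \ref{ss:pop}. When punctures and sprinkles collide at a boundary point, rescaling $\zeta$ produces popsicles. Adding the configurations that consist of a central disc with trees of stable popsicles attached therefore gives a compact manifold with corners $\overline{\mathcal P}_{k,p}$. Its gluing charts are those of \cite[Section 2]{AS}, and it has the additional faces $\{y_f=\infty\}$.

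For $l\ge0$ put
\[
\mathcal Q^l_{k,p}=(S^{2l+1}\times\overline{\mathcal P}_{k,p})/S^1,
\]
where $S^1$ acts on $S^{2l+1}\subset\mathbb C^{l+1}$ by scalars and on the disc by rotations. This action is free, so $\mathcal Q^l_{k,p}$ carries a family of broken discs. A nontrivial cyclic relabeling of the punctures has no fixed point in the unbroken part of $\mathcal Q^l_{k,p}$. Indeed, it could only be undone by a nontrivial rotation, and such a rotation moves every point of $S^{2l+1}$.

Let $B^l\subset S^{2l+1}$ be the set of vectors whose last coordinate is real and non-negative. It is a ball of dimension $2l$ with boundary $S^{2l-1}$, and its interior is a slice for the action on $S^{2l+1}\setminus S^{2l-1}$. Define cells
\[
Z_{2l}=B^l\times\{\theta_1=0\},\qquad Z_{2l+1}=B^l\times\{0<\theta_1<\dots<\theta_k<2\pi\},
\]
with the sprinkles unconstrained. Then $\dim Z_j=j+k-1+|F|$. Up to cyclic relabeling, the cells $Z_0,\dots,Z_{2l+1}$ cover the unbroken part of $\mathcal Q^l_{k,p}$.

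For injective $p$, orient $Z_{2l+1}$ by the complex orientation of $B^l$ together with $\mathfrak o$ from \eqref{eq:or}. Orient $Z_{2l}$ in the same way by $\mathfrak o/R$, where $R=\sum_a\partial_{\theta_a}$ generates the rotations.

\subsection{Floer data}
Label the boundary arcs by $L_0,\dots,L_k=L_0$, and label the punctures by weights $w_a$ with $\sum_a w_a+|F|\le0$. A \emph{Floer datum} on the punctured disc $S$ consists of strip-like ends, a Hamiltonian-valued one-form $K$, and a domain-dependent compatible almost complex structure $J$. We impose these conditions:
\begin{enumerate}[label=(\roman*)]
\item $(K,J)$ is asymptotic to $(H_{w_a}dt,J_{w_a})$ on the $a$-th end, and $K$ vanishes on $T\partial S$.
\item On $\{r\ge2\}$, $J$ is of contact type and $K=(r-1)\gamma$ for a one-form $\gamma$ on $S$ with $d\gamma\le0$.
\end{enumerate}
We consider solutions $u:S\to\widehat M$ of $(du-X_K)^{0,1}=0$ with the given Lagrangian boundary conditions.

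\begin{lem}\label{lem:data}
There are smooth families of Floer data over all the spaces $\mathcal Q^l_{k,p}$, for all labels as above, with the following properties.
\begin{enumerate}
\item They are invariant under $\mathrm{Sym}^p$ and under cyclic relabeling, and they are compatible with the inclusions $\mathcal Q^{l-1}_{k,p}\subset\mathcal Q^l_{k,p}$.
\item They are consistent with gluing. On a broken disc they agree with the data of Subsection \ref{ss:pop} on the popsicles, and with the data chosen here on the central disc.
\item On $\{y_f=\infty\}$ they are pulled back from the space in which $f$ is forgotten.
\item The spaces of solutions over the interiors of the cells $Z_j$ are regular. For fixed asymptotic chords, they are compact up to the breaking of strips and of domains.
\end{enumerate}
\end{lem}

\begin{proof}
By Stokes' theorem, a form $\gamma$ as in (i) and (ii) exists if and only if $\sum_a\tau_{w_a}\le0$. Since $\sum_a w_a\le0$, condition \eqref{eq:slopes} gives
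\[
\sum_a\tau_{w_a}\le\tau^{L_0,L_0}_{\sum w_a}\le\tau_0^{L_0,L_0}<0.
\]
Once the ends are fixed, the permitted forms $K$ make up a nonempty convex set. The same is true of $J$ in the Cayley chart centered at a fixed structure of contact type.

We use induction on $2l+k+|F|$. Conditions (1)--(3) prescribe the data on $\mathcal Q^{l-1}_{k,p}$ and on every face, in terms of earlier choices. The labels involved are permitted. Indeed, passing to the central disc of a broken configuration preserves the total weight, and forgetting a sprinkle lowers it. The prescriptions agree at corners, since forgetting a sprinkle at the center commutes with gluing and with forgetting another one.

Extend the ends first. Then extend $(K,J)$ to a neighborhood of the prescribed locus by gluing and by pullback. Gluing preserves (i) and (ii). Finally, extend to the whole space with a partition of unity on the base, and average over the finite symmetry groups.

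Conditions (i) and (ii) confine all solutions to $\{r\le2\}$, by the integrated maximum principle \cite[Lemma 7.2]{AS}, \cite[Lemma 2.10]{BJK}. The energy is then bounded in terms of the asymptotic chords, uniformly over the compact base. Exactness excludes disc and sphere bubbles. This proves the compactness statement.

For regularity, perturb $K$ invariantly, away from the prescribed locus, by Hamiltonians that vanish on $\{r\ge2\}$. As in \cite[Section 3.2]{AS}, the perturbations may be nonzero on the ends, with faster than exponential decay. Every solution maps an open set into $\{r<2\}$. Moreover, the stabilizer of a point of the base lies in $\mathrm{Sym}^p$ and acts trivially on the corresponding disc. So invariance puts no constraint on the perturbation on any one disc. By the Sard--Smale theorem, a generic perturbation is regular over the intersection of each cell with each $\mathrm{Sym}^p$-isotropy stratum. It is then regular over the cell.
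\end{proof}

Next we orient the moduli spaces. Let $u$ be a solution with inputs $x_1,\dots,x_k$, and let $D_u$ be its linearized operator. Capping off the inputs gives
\begin{equation}\label{eq:det}
\det D_u\otimes o_{x_1}\otimes\dots\otimes o_{x_k}\cong\det D_0,
\end{equation}
where $D_0$ is a Cauchy--Riemann operator on the closed disc. Its boundary condition is a loop of Lagrangian subspaces with a relative Pin structure. In the $\Z$-graded cases $D_0$ has index $n$, and in case (G1) its index is congruent to $n$ modulo $2$.

An orientation of the Lagrangian subspace at one boundary point orients $\det D_0$, and the result is unchanged if that orientation is transported along the loop; see \cite[Lemma 11.7]{Sei} and \cite[Section 8.1]{FOOO}. We use the orientation of $L_0$. Using $L_{k-1}$ instead changes the result by $\nu(x_k)$. Since $\nu=1$, the trivialization of \eqref{eq:det} is invariant under cyclic relabeling, up to the Koszul sign. This is the only place where the orientation hypothesis is used.

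\subsection{Construction of $\tr$}
Let $s\le0$, and let $\xi\in T$ be a word of chords. If $\wt\xi=s$, define $\varphi_s(\xi u_j)$ to be the signed number of rigid solutions over $Z_j$, with the inputs and sprinkles specified by $\xi$. Otherwise put $\varphi_s(\xi u_j)=0$.

The dimension of the moduli space is $n-\sum_a\deg x_a+\dim Z_j=n-\deg(\xi u_j)$. By Subsection \ref{ss:tate}, we obtain a continuous map $\varphi_s:\CC(\RW)\to\K[-n]$.

\begin{lem}\label{lem:boundary}
After changing the orientation of $Z_j$ by a sign that depends only on $j$, we have
\[
\varphi_s\circ\dd_m=\varepsilon\,\varphi_{s-1}\circ\partial
\]
for a universal sign $\varepsilon$.
\end{lem}

\begin{proof}
We count the boundary points of the one-dimensional moduli spaces over $Z_j$. By Lemma \ref{lem:data}, they come from the breaking of one strip or from a face of codimension one. There are four kinds.

\emph{(a) A popsicle or a strip breaks off.} Over $Z_{2l}$, any cyclic interval of punctures can bubble off, and the node sits at $1$ if the interval contains $z_1$. Over $Z_{2l+1}$, only linear intervals occur. A collision of $z_k$ with $z_1$ would have to take place at $1$, which has codimension two.

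In the coordinate $\zeta$, these faces and their orientations have the same local model as in Subsection \ref{ss:pop}. If two or more sprinkles stay on the stick of the node, the contributions cancel by $\mathrm{Sym}^p$-invariance. The remaining contributions replace the interval by its image under $\widetilde m$. We obtain $b$ for even $j$ and $-b'$ for odd $j$, both formed with $\widetilde m$, up to one common sign. The relative sign comes from moving $R$ past the normal vector of the face.

\emph{(b) A puncture reaches $1$.} This happens for $j=2l+1$, on the faces $\theta_1=0$ and $\theta_k=2\pi$. The first face is $Z_{2l}$, and $R$ points inward along it. The second face is $Z_{2l}$ after one cyclic relabeling, and $R$ points outward along it. By the invariance of the data and of \eqref{eq:det}, the total contribution is $\pm\varphi_s(((1-t)\xi)u_{2l})$.

\emph{(c) The parameter reaches $\partial B^l=S^{2l-1}$.} Outside a subset of codimension two, rotating this parameter into $B^{l-1}$ identifies $S^{2l-1}$ with $B^{l-1}\times S^1$. The factor $S^1$ then rotates the disc.

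For $j=2l$, this restores the direction $R$. The face becomes the union of the $k$ cyclic relabelings of $Z_{2l-1}$, up to smaller cells, which carry no solutions. Its contribution is $\pm\varphi_s((N\xi)u_{2l-1})$.

For $j=2l+1$, the face has dimension $2l-1+k+|F|$, and its data are pulled back from $\mathcal Q^{l-1}_{k,p}$, whose dimension is smaller by one. A solution over the face would lie in a moduli space of negative dimension. So there is no contribution.

\emph{(d) A sprinkle reaches the center.} By Lemma \ref{lem:data}(3), the face $y_f=\infty$ counts the solutions for the word in which the variable $q$ of the $f$-th letter is deleted. This word has total weight $s-1$. The boundary orientation is the contraction with $\partial_{y_f}$, with one more sign for even $j$ from passing $R$. The sum over $f\in F$ is $\pm\varphi_{s-1}(\partial(\xi u_j))$, with a universal sign.

The signs written $\pm$ in (b) and (c) do not depend on $\xi$, since all dependence on $\xi$ is contained in the Koszul signs of $t$ and $N$. These terms connect the columns $j$ and $j-1$. We can therefore match their signs with \eqref{eq:cyc} by reorienting $Z_1,Z_2,\dots$ in turn. This does not change the relative sign of (a) and (d).
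\end{proof}

\begin{prop}\label{prop:trace}
The map $\tr=\varphi_0\circ\partial:\CC(\RW)\to\K[1-n]$ is a continuous cocycle that vanishes on $\CC(\W)$. Up to the coboundary of a cochain with the same two properties, it does not depend on the choices made in Lemma \ref{lem:data}.
\end{prop}

\begin{proof}
By \eqref{eq:anti} and Lemma \ref{lem:boundary},
\[
\tr\circ\dd=\varphi_0\partial(\dd_m-\partial)=-\varphi_0\dd_m\partial=-\varepsilon\,\varphi_{-1}\partial^2=0.
\]
If all letters of $\xi$ lie in $\W$, then every word in $\partial\xi$ has positive total weight. Hence $\varphi_0\partial$ vanishes on $\xi u_j$.

Two choices of data can be joined by a path, by the induction in Lemma \ref{lem:data}. Counting rigid solutions over this path gives cochains $h_s$, supported in total weight $s$, with $\varphi'_0-\varphi_0=h_0\dd_m\pm h_{-1}\partial$. Therefore $\tr'-\tr=h_0\dd_m\partial=-(h_0\partial)\circ\dd$. The cochain $h_0\partial$ is continuous and vanishes on $\CC(\W)$.
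\end{proof}

\section{Calabi--Yau property of the Rabinowitz Fukaya category}\label{s:cy}

\subsection{Duality for pairs of Lagrangians}
For $x\in RFC^*(L,L')$ and $y\in RFC^*(L',L)$, put $\beta(x,y)=\tr(\mu^2(x,y)u_0)$. This is a continuous pairing of complexes, and it vanishes on $CW^*\times CW^*$. We obtain a commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}[column sep=small]
0\ar[r]&CW^*(L,L')\ar[r]\ar[d,"\overline\alpha"]&RFC^*(L,L')\ar[r]\ar[d,"\overline\beta"]&C^*(L,L')\ar[r]\ar[d,"\overline\gamma"]&0\\
0\ar[r]&C^*(L',L)^*[1-n]\ar[r]&RFC^*(L',L)^*[1-n]\ar[r]&CW^*(L',L)^\vee[1-n]\ar[r]&0
\end{tikzcd}
\end{equation}
whose rows split as Tate modules. It is the analogue, with continuous duals, of the diagram in \cite[Section 3]{BJK}.

\begin{lem}\label{lem:alpha}
The map $\overline\alpha$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
We suppress degree shifts. By \cite[Lemma 3.12]{AS}, the source has cohomology $\varinjlim_w H(CF_w(L,L'))$.

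To compute the target, write elements of $C=C^*(L',L)$ as $\sum_{v\le0}(a_v+qb_v)$. For $w\ge0$, let $Q_w$ be the quotient complex that retains the components $a_v$ with $v>-w$ and $b_v$ with $v\ge-w$. Every continuous functional on $C$ factors through some $Q_w$, so the continuous dual of $C$ is $\varinjlim Q_w^\vee$.

The projection $\pi_w:Q_w\to CF_{-w}(L',L)$ onto $b_{-w}$ is a chain map. Its kernel is the cone of the map $(b_v)_{-w<v\le0}\mapsto(\kappa b_{v-1}-b_v)_{-w<v\le0}$, where $b_{-w}=0$. This map is triangular with invertible diagonal, so $\pi_w$ is a quasi-isomorphism. The projection onto $a_{-w}$ is a homotopy between $\pi_w$ and $\kappa\pi_{w+1}$, up to sign. Hence the target has cohomology $\varinjlim_w H(CF_{-w}(L',L)^\vee)$, with transition maps $\pm\kappa^\vee$.

For $x\in CF_w(L,L')\subset CW^*(L,L')$, formula \eqref{eq:mu} gives
\[
\beta(x,y)=\pm\varphi_0\bigl(m_2(x,\pi_wy)u_0\bigr).
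\]
So $H(\overline\alpha)$ is the colimit of the maps defined by the pairings $\varphi_0\circ m_2$ on $CF_w(L,L')\otimes CF_{-w}(L',L)$. By gluing, such a pairing is homotopic to the count of solutions on a single disc with two inputs and a datum satisfying (i) and (ii). By convexity, this count depends up to homotopy only on the data at the two ends.

Let $G_w$ be the Floer datum for $(L,L')$ obtained from the datum $H_{-w}$ for $(L',L)$ by reversing time and changing the sign of the Hamiltonian. Its slope is $\sigma_w=-\tau^{L',L}_{-w}$. By \eqref{eq:slopes}, we have $\sigma_w>\tau^{L,L'}_w$ and $\sigma_w\to\infty$.

Regard the strip, with translation-invariant data, as a disc with two inputs. Its rigid solutions are the constant ones. They give an isomorphism of complexes
\[
CF^*(L,L';G_w)\cong CF_{-w}(L',L)^\vee.
\]
Apply the homotopy invariance above to this disc with a continuation strip glued to one of its ends. We find that, on cohomology and up to sign, $\kappa^\vee$ is the continuation map from $G_w$ to $G_{w+1}$. Likewise, $\varphi_0\circ m_2$ is the continuation map from $H_w$ to $G_w$.

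Both sequences of slopes tend to $+\infty$. Thus each $G_w$ admits a continuation map to $H_v$ for large $v$. Since continuation maps compose to continuation maps, the induced map of colimits is both injective and surjective.
\end{proof}

\begin{prop}\label{prop:beta}
The maps $\overline\alpha$, $\overline\beta$ and $\overline\gamma$ are homotopy equivalences of Tate complexes.
\end{prop}

\begin{proof}
The source and target of $\overline\alpha$ are discrete complexes of free modules. Over a field or over $\Z$, a quasi-isomorphism of such complexes is a homotopy equivalence. All maps between discrete modules are continuous, so the claim holds for $\overline\alpha$.

The transpose of $\overline\gamma$ is the map $CW^*(L',L)\to C^*(L,L')^*[1-n]$ defined by $\beta$, with the element of $CW^*$ in the second argument. The proof of Lemma \ref{lem:alpha} applies to it without change. Dualizing gives the claim for $\overline\gamma$. Finally, \eqref{eq:diagram} is a morphism of exact triangles, so $\overline\beta$ is a homotopy equivalence too.
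\end{proof}

\subsection{Extension to the triangulated envelope}
A twisted complex $X$ is a finite sum of shifted Lagrangians $L_a$ with a strictly triangular differential $\delta_X$. The usual chain map from the Hochschild complex of $\Tw\RW$ to that of $\RW$ inserts any number of copies of $\delta$ after each letter and takes the matrix supertrace. All sums involved are finite. Composing this map with $\tr$ gives a continuous Hochschild cocycle on $\Tw\RW$. It defines $\beta$ for twisted complexes, and it vanishes on $\Tw\W$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:trace} provides the cocycle. Let $X$ and $Y$ be twisted complexes with summands $L_a$ and $L'_c$. Order the summands so that the differentials increase the index.

Consider components $x:L_a\to L'_c$ and $y:L'_{c'}\to L_{a'}$. Every term of $\beta(x,y)$ comes from a closed path of indices. So $\beta(x,y)=0$ unless $c\le c'$ and $a'\le a$. When $c=c'$ and $a=a'$, no $\delta$ can be inserted, and $\beta(x,y)$ is, up to sign, the pairing of the two Lagrangians.

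It follows that $\overline\beta$ respects finite filtrations by subcomplexes that split as Tate modules. On the graded pieces it is given by the maps of Proposition \ref{prop:beta}. Hence it is a homotopy equivalence. If $X,Y\in\Tw\W$, the same filtrations apply to $\overline\gamma$, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
(1) Give the cohomology of a Tate complex the subquotient topology. This topology is invariant under homotopy equivalences, and the Hausdorff quotient is $\ker d/\overline{\operatorname{im}d}$. Closed subspaces of Tate vector spaces, and quotients by them, are again Tate, and continuous duality exchanges them by taking annihilators \cite{CO}. So the Hausdorff quotients for a complex and for its continuous dual are dual to each other. Theorem \ref{thm:main} now gives the isomorphism for twisted complexes.

Since $\tr$ is a Hochschild cocycle, the trace of a composition is graded symmetric on cohomology. This makes the isomorphism bifunctorial. Composition with a fixed morphism is continuous, so the statement passes to direct summands.

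Now let $X,Y\in\Tw\W$, and write $\hom_{\RW}(X,Y)=CW\oplus C$ as a Tate module. Contract $CW$ onto its cohomology. Contract $C$ onto its cohomology by dualizing a contraction of its discrete dual. Then $\hom_{\RW}(X,Y)$ is homotopy equivalent to $H(CW)\oplus H(C)$, with a continuous differential $c:H(C)\to H(CW)$. A continuous map from a bounded space to a discrete one has finite rank. So the image of $c$ is closed, and the cohomology is Hausdorff.

(2) By the previous paragraph and Theorem \ref{thm:main}, there is an exact sequence
\begin{equation}\label{eq:les}
HW^{n-k}(L',L)^\vee\xrightarrow{c}HW^k(L,L')\to RFH^k(L,L')\to HW^{n-1-k}(L',L)^\vee\xrightarrow{c}HW^{k+1}(L,L')
\end{equation}
in which $c$ has finite rank. This proves (b)$\Leftrightarrow$(c). The implications (d)$\Rightarrow$(a)$\Rightarrow$(b) follow from the definitions.

Assume (b). Then $D^\pi\RW$ is Hom-finite. By (1), $\beta$ induces quasi-isomorphisms from the complexes $RFC^*$ to their shifted algebraic duals. The filtration argument extends this to twisted complexes, and bifunctoriality extends it to summands. By Morita invariance, the class of $\tr$ extends to the cyclic homology of $\operatorname{Perf}\RW$, and its underlying Hochschild class is the one we have just used. This gives (d).
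\end{proof}

\subsection{A cyclic model in characteristic zero}
The following proof adapts the Darboux argument of Kontsevich and Soibelman \cite[Section 10]{KS} to Tate modules and to the pair $(\RW,\W)$. For a functional $\omega$ on $T$, we write $\omega_k$ for its restriction to words of length $k$.

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
\emph{Step 1: a closed form.} In length $k$, the rows of \eqref{eq:cyc} contract onto the coinvariants of $t$ by rational polynomials in $t$. This contraction is compatible with $\mu^1$, and the rest of $\dd$ lowers the length. So the perturbation lemma gives a chain map $(T/(1-t),b)\to\CC(\RW)$. In each length it is a finite sum of compositions of the operations $\mu$ and $t$, and in length one it is $x\mapsto xu_0$.

Composing with $\tr$ gives a continuous functional $\lambda$ on $T$ with $\lambda t=\lambda$ and $\lambda b=0$. Put $\psi_k=\lambda_k/k$, so that $\psi N=\lambda$, and let $\omega=\psi b'$. Since $b'N=Nb$,
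\begin{equation}\label{eq:closed}
\omega N=0,\qquad\omega b'=0.
\end{equation}
Moreover, $\omega_1=0$, and $\omega_2$ is homotopic to $\beta$ by the homotopy $\lambda_2/2$. Both $\omega$ and this homotopy vanish on words in $\W$.

The conditions \eqref{eq:closed} are preserved by pullback along an $A_\infty$-functor $G$. For the second condition this is immediate. For the first, we have $GN=NG^{\mathrm{cyc}}$, where $G^{\mathrm{cyc}}$ is the map induced on Hochschild chains.

\emph{Step 2: transfer.} Apply homotopy transfer to $\RW$, using the contractions from the proof of Corollary \ref{cor:main}(1). The perturbation consists of the $\mu^k$ with $k\geq2$ and the component $C\to CW$ of $\mu^1$. The contractions preserve $CW$, so that component occurs at most once on each edge of a tree. All formulas are therefore finite and continuous.

We obtain an $A_\infty$-structure on $\mathcal V=HW^*\oplus H(C)$ and a quasi-isomorphism $\mathcal V\to\RW$. The subspace $HW^*$ is a subcategory and a minimal model of $\W$. Pull $\omega$ back to $\mathcal V$. By Proposition \ref{prop:beta}, $\omega_2$ now induces an isomorphism of Tate modules $\mathcal V(L,L')\cong\mathcal V(L',L)^*[1-n]$, and $HW^*$ is its own annihilator. By \eqref{eq:closed}, we have $\omega_2t=-\omega_2$.

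\emph{Step 3: removing higher terms.} Let $k\ge3$, and suppose that $\omega_j=0$ for $2<j<k$. Put
\[
\chi=\frac1k\,\omega_k\circ\sum_{a=0}^{k-1}a\,t^{-a}.
\]
Since $\omega_kN=0$, we have $\chi(1-t^{-1})=\frac1k\omega_k(N-k)=-\omega_k$. By Subsection \ref{ss:tate}, there is a unique continuous multilinear map $g$ with
\[
\omega_2(g(x_1,\dots,x_{k-1}),x_k)=\chi(x_1,\dots,x_k).
\]
As $\chi$ vanishes on words in $HW^*$, the map $g$ sends such words into $(HW^*)^\perp=HW^*$.

Let $G$ be the automorphism of the bar coalgebra with components $\mathrm{id}$ and $g$. Then $\omega G$ agrees with $\omega$ in lengths less than $k$, and
\[
(\omega G)_k=\omega_k+\omega_2(g\otimes1)+\omega_2(1\otimes g)=\omega_k+\chi(1-t^{-1})=0.
\]
Replace $\omega$ by $\omega G$ and $b'$ by $G^{-1}b'G$. This preserves continuity, the conditions \eqref{eq:closed}, the subcategory $HW^*$, and the vanishing of $\omega$ on it. The composition of these changes over all $k$ is finite in each arity.

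In the limit $\omega=\omega_2$. The equation $\omega b'=0$ then says exactly that $\omega_2(\mu^k(x_1,\dots,x_k),x_{k+1})$ is invariant under $t$. So the $A_\infty$-structure is cyclic.

\emph{Step 4: the pre-Calabi--Yau structure.} Define $f:H(C)\to HW^*$ by $\omega_2(fx,y)=-\frac12\omega_2(x,y)$ for all $y\in H(C)$. The graph of $f$ is an isotropic complement to $HW^*$. It identifies $\mathcal V(L,L')$ with $HW^*(L,L')\oplus HW^*(L',L)^\vee[1-n]$, with the tautological pairing.

In $\omega_2(\mu^k(\cdots),\cdot)$, fix some arguments in $HW^*$ and let the other $\ell$ arguments range over the dual summands. By continuity, the resulting functional lies in the algebraic tensor product of $\ell$ spaces $HW^*$. It vanishes when $\ell=0$. We thus obtain cyclically invariant higher Hochschild cochains with $\ell\ge1$ outputs. The $A_\infty$-equations are their Maurer--Cartan equation, which is the definition of a pre-Calabi--Yau structure in \cite{KTV}.
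\end{proof}

\section{Examples}\label{s:ex}

In this section $\K$ is a field, $M=D^*P$ for a closed surface $P$, and $L$ is a cotangent fiber. We use the standard $\Z$-grading and the background class $w_2(P)$. The fiber generates $\W(M)$, and
\[
HW^{-k}(L,L)\cong H_k(\Omega P;\K),
\]
compatibly with the decomposition by $\pi_1(P)$ and with products \cite{AbS,Abo,GPS}. We write composition on cohomology as juxtaposition.

\subsection{The cotangent bundle of the torus}

\begin{prop}
For $M=D^*T^2$, there is no bifunctorial non-degenerate pairing
\[
\Hom(Y,X[1])\times\Hom(X,Y)\to\K
\]
on $D^\pi\RW(M)$.
\end{prop}

\begin{proof}
The algebra $HW^*(L,L)$ is $\Lambda=\K[\Z^2]$, placed in degree zero. By \eqref{eq:les}, we have $RFH^0(L,L)=\Lambda$, and the trace identifies $RFH^1(L,L)$ with $\Lambda^\vee$ as a bimodule.

Let $f\in\Lambda^\vee$ be the functional that takes the constant term. If $g\in\Lambda$ and $gf=0$, then $g=0$. The subspace $f\Lambda$ consists of the functionals of finite support, so we can choose $y\in\Lambda^\vee\setminus f\Lambda$. Put $X=L[-1]$, and form an exact triangle
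\[
X\xrightarrow{f}L\xrightarrow{\iota}Y\to X[1].
\]
The morphism $\iota y:X\to Y$ is nonzero, because $y$ does not factor through $f$.

Let $z:Y\to X[1]=L$ be any morphism. Then $z\iota\in\Lambda$ and $(z\iota)f=0$, so $z\iota=0$. Every bifunctorial pairing therefore satisfies $\langle z,\iota y\rangle=\langle z\iota,y\rangle=0$ for all $z$.
\end{proof}

This agrees with Corollary \ref{cor:main}: the subspace $f\Lambda$ is dense in $\Lambda^\vee$, so $\iota y$ lies in the closure of zero. The example also shows that non-degeneracy on cohomology between Lagrangians, as in \cite{Gao1}, need not pass to cones.

\subsection{The cotangent bundle of the projective plane}

\begin{prop}
Let $M=D^*\R P^2$ and $\operatorname{char}\K\ne2$. Then $2c_1(M)=0$ and every $HW^k(L,L)$ is finite-dimensional, but the $\Z$-graded category $D^\pi\RW(M)$ is not $1$-Calabi--Yau.
\end{prop}

\begin{proof}
The standard grading comes from a quadratic complex volume form, so $2c_1(M)=0$. The space $\Omega\R P^2$ is equivalent to two copies of $\Omega S^2$. Hence $HW^k(L,L)$ has dimension two for $k\le0$ and vanishes for $k>0$. Let $g\in HW^0(L,L)$ generate the summand of the nontrivial class in $\pi_1(\R P^2)$.

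Orient $L$. The vertical distribution has constant phase, so transport along it over a chord $x$ is compatible with the gradings. This transport reverses the orientation exactly when $x$ projects to the nontrivial loop. Thus $\nu=1$ on chords in the trivial class, and $\nu=-1$ on chords in the nontrivial class.

Carry out Section \ref{s:trace} for the cell $Z_0$ alone, orienting \eqref{eq:det} by the arc labeled $L_0$. There is only one change in Lemma \ref{lem:boundary}: a letter $x$ that is moved from the end of a word to the front acquires the factor $\nu(x)$. The operator $\partial$ commutes with $\nu$, so $\varphi_0\partial$ is a cocycle for this twisted Hochschild differential. Applied to words of length two, this gives
\begin{equation}\label{eq:twist}
\tr(gy)=-\tr(yg)\qquad\text{for all }y\in RFH^1(L,L).
\end{equation}

Proposition \ref{prop:beta} and the sequence \eqref{eq:les} use only the length-one part of $\tr$, so they remain valid. They show that $RFH^0(L,L)=HW^0(L,L)$ and that the trace pairs this algebra perfectly with $RFH^1(L,L)$. The algebra is unital of dimension two, hence commutative.

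Suppose that $D^\pi\RW(M)$ has a Calabi--Yau pairing, and put $\rho(y)=\langle y,\mathrm{id}_L\rangle$ for $y\in RFH^1(L,L)$. By bifunctoriality,
\[
\rho(gy)=\langle y,g\rangle=\rho(yg).
\]
Since the trace pairing is perfect, there is $a\in RFH^0(L,L)$ with $\rho(y)=\tr(ay)$ for all $y$. By \eqref{eq:twist},
\[
\rho(gy)=\tr(gay)=-\tr(ayg)=-\rho(yg).
\]
As $\operatorname{char}\K\neq2$, it follows that $\langle y,g\rangle=0$ for all $y$. This contradicts non-degeneracy.
\end{proof}

With the $\Z/2$-grading given by the orientation of $L$, the same domain falls under (G1), and Theorem \ref{thm:main} applies to it.

\end{document}
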